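\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\sol}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\ro}{\varrho}
\newcommand{\eps}{\varepsilon}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vn}{\mathbf{n}}
\newcommand{\vF}{\mathbf{F}}
\newcommand{\vphi}{\boldsymbol{\varphi}}
\newcommand{\vtau}{\boldsymbol{\tau}}
\newcommand{\tu}{\widetilde{\mathbf{u}}}
\newcommand{\tro}{\widetilde{\varrho}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}

\title{Steady viscous shallow water flows of arbitrary mass.\\
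Smoothness along almost every streamline.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract.} We consider the steady planar compressible Navier--Stokes system with viscosity proportional to the density, which includes the viscous shallow water equations. No relation between the mass and the force is assumed, so a part of the bottom may be dry. We prove that every weak solution in the Bresch--Desjardins class is $C^\infty$ on an open set which consists of closed streamlines and carries all the kinetic energy. If the curl of the force is nonzero almost everywhere, this set also carries all the mass. In convex domains with free-slip walls such solutions exist for every mass and every smooth force, without drag, capillarity or cold pressure.

\bigskip

{\bf key words:} steady compressible Navier--Stokes system, shallow water equations, degenerate viscosity, large data, vacuum, partial regularity.

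\section{Introduction and the main result}

We study the system
\begin{gather}
\sol(\ro\vu)=0, \label{CE}\\
\sol(\ro\vu\otimes\vu)+\nabla p(\ro)=\sol\bigl(2\ro\D(\vu)\bigr)+\ro\vF \label{ME}
\end{gather}
in a smooth bounded domain $\Omega\subset\R^2$. Here $\D(\vu)$ is the symmetric gradient, $p(\ro)=\ro^\gamma$ with $\gamma\ge1$, and $\vF\in C^\infty(\overline\Omega)$. For $\gamma=2$ the unknown $\ro$ is the depth of a thin layer of water, and we speak of wet and dry points for every $\gamma$. At the wall we impose
\begin{equation}\label{BC}
\vu\cdot\vn=0,\qquad 2\ro\,\vn\cdot\D(\vu)\vtau+f\,\vu\cdot\vtau=0,
\end{equation}
where $\vn$ is the outer normal and $\vtau$ the unit tangent. If $\kappa$ denotes the curvature of the wall, the choice $f=2\kappa\ro$ gives the free-slip condition $\curl\vu=0$. The mass is fixed by
\begin{equation}\label{mass}
\int_\Omega\ro=m|\Omega|,\qquad m>0.
\end{equation}

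Axmann, Mucha and Pokorn\'y \cite{AMP} constructed strong solutions for $\gamma>1$ and an arbitrary force, on the condition that $m$ is large compared with that force. Their density is a small relative perturbation of a constant. Our goal is to find out how much regularity survives when this condition is dropped.

Positivity of the density does not survive. If $\gamma>1$ and $\vF=\nabla\phi$ is not zero, the energy identity forces a regular free-slip flow in a convex domain to be at rest. Then $\frac{\gamma}{\gamma-1}\ro^{\gamma-1}=\phi+\mathrm{const}$, which is impossible for small $m$. Dry regions must therefore be admitted. The bounds that remain, $\ro^{\gamma/2}\in W^{1,2}$ and $\sqrt\ro\,\nabla\vu\in L^2$, do not bound $\ro$ from below on any open set, so \eqref{ME} is not known to be uniformly elliptic anywhere. Moreover, \eqref{CE} has no smoothing effect.

We use the following formulation of the Bresch--Desjardins class. Put $\cO=(0,\infty)\times\R^2$. On $\{\ro=0\}$ we set $\vu=0$ and $\nabla\vu=0$.

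\begin{defi}
A measurable pair $(\ro,\vu)$ with $\ro\ge0$ is \emph{admissible} if the following holds.
\begin{itemize}
\item[(a)] $\ro^{\gamma/2}\in W^{1,2}(\Omega)$ and $\sqrt\ro\,\vu\in L^2(\Omega)$.
\item[(b)] There is a matrix field, denoted by $\nabla\vu$, with $\sqrt\ro\,\nabla\vu\in L^2(\Omega)$, such that for each $\Psi\in C_c^\infty(\cO)$ the function $\Psi(\ro,\vu)$ belongs to $W^{1,2}(\Omega)$ and its gradient is given by the chain rule.
\item[(c)] $\vu\cdot\nabla\ro+\ro\sol\vu=0$ a.e.\ in $\{\ro>0\}$, and $\Psi(\ro,\vu)\vu\cdot\vn=0$ on $\partial\Omega$ for all such $\Psi$.
\end{itemize}
It is a \emph{weak solution} if \eqref{ME} holds in $\mathcal D'(\Omega)$. In a convex domain it is a \emph{free-slip weak solution} if $\kappa\ro|\vu|^2\in L^1(\partial\Omega)$ and
\begin{equation}\label{weak}
\int_\Omega\bigl(2\ro\D(\vu)-\ro\vu\otimes\vu-p(\ro)\mathbb I\bigr):\nabla\vphi+2\int_{\partial\Omega}\kappa\ro\,\vu\cdot\vphi=\int_\Omega\ro\vF\cdot\vphi
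\end{equation}
for all $\vphi\in C^1(\overline\Omega)$ with $\vphi\cdot\vn=0$.
\end{defi}

On the wet part of the wall, the trace of $\vu$ is read off from the traces of the functions $\Psi(\ro,\vu)$. Condition (c) implies \eqref{CE} in the sense of distributions, see Lemma~\ref{L1}. By (a), $\ro\in L^q(\Omega)$ for all $q<\infty$.

\smallskip

The main result is the following.

\begin{thm}\label{main}
Let $\gamma\ge1$, let $\Omega\subset\R^2$ be any smooth bounded domain, and let $(\ro,\vu)$ be any weak solution. There are open sets $\cR\subset\cM\subset\Omega$ with the following properties.
\begin{itemize}
\item[(i)] $\cM$ contains every point at which $(\ro,\vu)$ has an approximate limit with $\ro\vu\ne0$. In $\cM$ we have $\ro>0$, $\vu\ne0$ and, for some $\alpha>0$,
$$\ro\in C^{0,\alpha}_{loc}\cap W^{1,2}_{loc},\qquad \vu\in C^{1,\alpha}_{loc}\cap W^{2,2}_{loc}.$$
\item[(ii)] $\cR$ is a union of closed streamlines, $|\cM\setminus\cR|=0$, and $\ro,\vu\in C^\infty(\cR)$.
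\item[(iii)] At almost every point of $\Omega\setminus\cR$ either $\ro=0$, or
$$\vu=0,\qquad \nabla p(\ro)=\ro\vF,\qquad \curl\vF=0.$$
\end{itemize}
In particular, if $\curl\vF\ne0$ a.e., then $\ro=0$ a.e.\ outside $\cR$.
\end{thm}

No smallness, energy inequality or tangential boundary condition is required. The next theorem supplies solutions for all data.

\begin{thm}\label{exist}
Let $\gamma\ge1$ and let $\Omega\subset\R^2$ be smooth, bounded and convex. For every $m>0$ and every $\vF\in C^\infty(\overline\Omega)$ there is a free-slip weak solution satisfying \eqref{mass}. It has properties (i)--(iii).
\end{thm}

For instance, if $\vF$ is real analytic and $\curl\vF\not\equiv0$, then for every $m$ there is a steady flow which is $C^\infty$ on an open set of full mass.

The limits of these results are as follows. Unlike \cite{AMP}, they are two-dimensional. Theorem~\ref{exist} does not cover non-convex domains or a constant friction coefficient. Nothing is claimed about regularity at the shoreline, at the wall or at stagnation points.

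Regular steady flows with large forces were previously obtained near the incompressible regime \cite{CJ,AMP}. For a related shallow water model, Stevenson and Tice \cite{ST} continued small solutions in the amplitude of the forcing, up to a breakdown alternative. For constant viscosities and arbitrary data, bounded densities were obtained by Lions \cite{Li} and by Mucha and Pokorn\'y \cite{MP}. {\L}asica \cite{La} excluded vacuum by a singular pressure, in which case a theorem of Lions gives H\"older continuity. For degenerate viscosities, the entropy of Bresch and Desjardins \cite{BD,BDG} leads to weak solutions of the evolution problem \cite{VY,LX,LV}. Chupin and Sart \cite{CS} applied it to steady flows with drag and cold pressure. We know of no earlier regularity theorem for steady weak solutions with degenerate viscosity and arbitrary data.

The construction in Theorem~\ref{exist} adapts known devices: the effective velocity of \cite{BD,Ju,BDZ} and the renormalization in the velocity of \cite{LV}. The main contribution is Theorem~\ref{main}.

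\smallskip

Let us explain it formally. Near a point where $\vu$ is close to a nonzero vector, \eqref{CE} controls the derivative of $\ro$ along the flow. A dry spot would have to be elongated in that direction, and this costs too much of the $W^{1,2}$ norm. In this way we obtain ellipticity and H\"older continuity. To go further, put $\sigma=\log\ro$ and $\omega=\curl\vu$. In the component of \eqref{ME} normal to the flow, all second derivatives combine into one derivative along the flow:
\begin{equation}\label{Z}
\vu\cdot\nabla Z+\tfrac12p'(\ro)Z=H(\ro,\vu,\nabla\vu,\vF),\qquad Z=\frac{2\vu^\perp\cdot\nabla\sigma-\omega}{|\vu|}.
\end{equation}
On a closed streamline this damped equation has exactly one periodic solution. Hence $\nabla\ro$ is as regular as $\nabla\vu$, and a bootstrap starts. Finally, almost every streamline turns out to be closed.

\smallskip

We write $\mathbf a^\perp=(-a_2,a_1)$, $\nabla^\perp=(-\partial_2,\partial_1)$, $\vtau=\vn^\perp$ and $(\nabla\vu)_{ij}=\partial_ju_i$. The norm of $L^q(\Omega)$ is $\|\cdot\|_q$, and $g_B$ is the mean of $g$ over $B$. For the standard interior theory of elliptic systems and for Campanato's criterion we refer to \cite{Gi}.

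\section{A priori estimates}

The continuity equation alone gives a weighted Poincar\'e inequality and prevents concentration of the kinetic energy.

\begin{lem}\label{L1}
Let $(\ro,\vu)$ be admissible. For every Lipschitz function $\phi$ on $\overline\Omega$ and $i=1,2$,
\begin{equation}\label{chain}
\int_\Omega\ro\vu\cdot\nabla\phi=0,\qquad \int_\Omega\ro u_i\,\vu\cdot\nabla\phi=-\int_\Omega\ro(\vu\cdot\nabla u_i)\phi .
\end{equation}
For every measurable $I\subset\R$,
\begin{equation}\label{strip}
\int_{\Omega\cap\{x_i\in I\}}\ro u_i^2\le|I|\,\|\sqrt\ro\,\vu\|_2\|\sqrt\ro\,\nabla\vu\|_2 .
\end{equation}
In particular, $\|\sqrt\ro\,\vu\|_2\le2\operatorname{diam}(\Omega)\|\sqrt\ro\,\nabla\vu\|_2$.
\end{lem}

\begin{proof}
Let $\beta=1$ or $\beta=u_i$, and let $b\in C_c^\infty(0,\infty)$, $g\in C_c^\infty(\R^2)$. The field $b(\ro)g(\vu)\beta\ro\vu$ lies in $W^{1,2}$ and is tangent to the wall. By (c) its divergence is
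$$bg\,\ro\vu\cdot\nabla\beta-\ro b'g\,\beta\ro\sol\vu+b\,\beta\ro\,\nabla g\cdot(\vu\cdot\nabla\vu).$$
Let $b,g\to1$ in such a way that $\ro b'$ and $|\vu||\nabla g|$ stay bounded and tend to zero pointwise. Dominated convergence gives \eqref{chain}. The choice $\phi(x)=|I\cap(-\infty,x_i)|$ gives \eqref{strip}. For the last claim, take for $I$ the projections of $\Omega$.
\end{proof}

Until the end of Section~3 the domain is convex, so $\kappa\ge0$. For fields tangent to the wall put
$$a_\ro(\vv,\vphi)=\int_\Omega\ro\D(\vv):\D(\vphi)+\int_{\partial\Omega}\kappa\ro\,\vv\cdot\vphi .$$
Such fields satisfy $\vn\cdot\D(\vv)\vtau+\kappa\vv\cdot\vtau=\frac12\curl\vv$ on $\partial\Omega$. Hence
\begin{equation}\label{green}
a_\ro(\vv,\vphi)=-\int_\Omega\sol(\ro\D(\vv))\cdot\vphi\qquad\text{if }\curl\vv=0\text{ on }\partial\Omega.
\end{equation}

Let $\eps\in(0,1)$, $c=2-\eps$, $t\in(0,1]$ and $p_\eps(\ro)=\ro^\gamma+\eps\log\ro$. With $\sigma=\log\ro$, consider
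\begin{equation}\label{reg}
\begin{gathered}
\sol(\ro\vu)=0,\qquad
\ro\vu\cdot\nabla\vu-\sol(2\ro\D(\vu))-\eps c\sol(\ro\nabla^2\sigma)=t\bigl(\ro\vF-\nabla p_\eps(\ro)\bigr),\\
\vu\cdot\vn=\curl\vu=\partial_\vn\ro=0\quad\text{on }\partial\Omega,
\end{gathered}
\end{equation}
together with \eqref{mass}. The continuity equation implies the identity of Bresch and Desjardins,
$$-\ro\vu\cdot\nabla\nabla\sigma=\sol(\ro\nabla\vu^T)=\sol(\ro\D(\vu))-\tfrac12\nabla^\perp(\ro\omega).$$
Therefore, in terms of $\vw=\vu+c\nabla\sigma$, system \eqref{reg} is equivalent to
\begin{gather}
c\Delta\ro=\sol(\ro\vw),\label{FP}\\
\ro\vu\cdot\nabla\vw-\eps\sol(\ro\D(\vw))-\tfrac c2\nabla^\perp(\ro\curl\vw)=t\bigl(\ro\vF-\nabla p_\eps(\ro)\bigr),\label{W}
\end{gather}
with $\vw\cdot\vn=\curl\vw=\partial_\vn\ro=0$ on $\partial\Omega$.

\begin{lem}\label{L2}
Smooth solutions of \eqref{reg}, \eqref{mass} with $\ro>0$ satisfy
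\begin{equation}\label{apriori}
\int_\Omega\Bigl(\ro|\vu|^2+\ro|\nabla\vu|^2+|\nabla\ro^{\gamma/2}|^2+\ro^\gamma+\eps|\nabla\sigma|^2\Bigr)+a_\ro(\vu,\vu)+\eps\,a_\ro(\nabla\sigma,\nabla\sigma)\le C,
\end{equation}
with $C$ independent of $\eps$ and $t$.
\end{lem}

\begin{proof}
Both $\nabla p_\eps(\ro)$ and $\sol(\ro\nabla^2\sigma)=\ro\nabla(\Delta\sigma+\frac12|\nabla\sigma|^2)$ are $\ro$ times a gradient. They are therefore orthogonal to $\vu$, and \eqref{green} gives $a_\ro(\nabla\sigma,\vu)=0$. Testing \eqref{reg} by $\vu$ and \eqref{W} by $\vw$, we find
\begin{gather*}
2a_\ro(\vu,\vu)=t\int_\Omega\ro\vF\cdot\vu,\\
\eps a_\ro(\vu,\vu)+\eps c^2a_\ro(\nabla\sigma,\nabla\sigma)+\frac c2\int_\Omega\ro\omega^2+tc\int_\Omega\Bigl(\frac4\gamma|\nabla\ro^{\gamma/2}|^2+\eps|\nabla\sigma|^2\Bigr)=t\int_\Omega(\ro\vF\cdot\vu+c\vF\cdot\nabla\ro).
\end{gather*}
We add these identities and use $|\nabla\vu|^2=|\D(\vu)|^2+\frac12\omega^2$. Lemma~\ref{L1} gives $\int\ro|\vu|\le C\|\sqrt\ro\,\nabla\vu\|_2$. Since the mass is fixed, the trace and interpolation inequalities give, for each $\delta>0$,
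$$\int_\Omega\ro^\gamma+\int_{\partial\Omega}\ro^\gamma\le\delta\|\nabla\ro^{\gamma/2}\|_2^2+C_\delta .$$
After an integration by parts, this also bounds $\int\vF\cdot\nabla\ro$. By Young's inequality the sum of the left-hand sides is at most $Ct$. Dividing by $t\le1$ and using Lemma~\ref{L1} once more, we obtain \eqref{apriori}.
\end{proof}

\section{Approximation}

\begin{prop}\label{P1}
For every $\eps\in(0,1)$, problem \eqref{reg}, \eqref{mass} with $t=1$ has a smooth solution with $\ro>0$ in $\overline\Omega$.
\end{prop}

\begin{proof}
Let $X$ be the space of tangent fields of class $C^{1,1/2}(\overline\Omega)$. Given $\overline\vw\in X$, consider \eqref{FP} with $\overline\vw$ in place of $\vw$ and with the Neumann condition. The kernel of the adjoint operator $c\Delta+\overline\vw\cdot\nabla$ consists of the constants. By the Fredholm alternative and the Krein--Rutman theorem there is a unique solution with mass \eqref{mass}. It is positive, belongs to $C^{2,1/2}(\overline\Omega)$, and depends continuously on $\overline\vw$.

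The field $\overline\vu=\overline\vw-c\nabla\sigma$ is tangent and $\sol(\ro\overline\vu)=0$. By the Lax--Milgram theorem there is a unique tangent $\vw\in W^{1,2}$ with
$$\int_\Omega\ro(\overline\vu\cdot\nabla\vw)\cdot\vphi+\eps a_\ro(\vw,\vphi)+\frac c2\int_\Omega\ro\curl\vw\curl\vphi=\int_\Omega(\ro\vF-\nabla p_\eps(\ro))\cdot\vphi$$
for all tangent $\vphi\in W^{1,2}$. The natural boundary condition is $\curl\vw=0$. After division by $\ro$, the principal part of the equation is $-\eps\nabla\sol\vw-\nabla^\perp\curl\vw$. The Helmholtz decomposition reduces this to a Neumann and a Dirichlet problem for the Laplacian, so the usual $L^q$ and Schauder estimates apply. Thus $\mathcal T:\overline\vw\mapsto\vw$ is continuous and compact in $X$.

If $\vw=t\mathcal T(\vw)$ with $0<t\le1$, then $(\ro,\vw)$ is a smooth solution of \eqref{FP}--\eqref{W}, and Lemma~\ref{L2} applies. Keep $\eps$ fixed. The bound on $\|\nabla\sigma\|_2$, the Moser--Trudinger inequality and \eqref{mass} bound $\ro$ and $1/\ro$ in every $L^q$. Since $\int\ro|\nabla^2\sigma|^2$ is bounded, $\sigma$ is bounded in $W^{2,3/2}\subset L^\infty$. It follows that $\sigma$ is bounded in $W^{2,2}$ and $\vw$ in $W^{1,2}$.

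The lower order terms in \eqref{W} are at most $C(1+|\vu|+|\nabla\sigma|)(1+|\nabla\vw|)$. Hence $\vw$ is bounded in $W^{2,3/2}$, then in $W^{2,5}$, and so in $X$. The Leray--Schauder theorem gives a fixed point of $\mathcal T$.
\end{proof}

\subsubsection*{Removal of the regularization}

Let $(\ro_\eps,\vu_\eps)$ be these solutions and let $\eps\to0$ along a subsequence. By \eqref{apriori}, $\ro_\eps\to\ro$ a.e.\ and in every $L^q$, $q<\infty$, both in $\Omega$ and on $\partial\Omega$. In particular \eqref{mass} is preserved.

For $\Psi\in C_c^\infty(\cO)$ the functions $\Psi(\ro_\eps,\vu_\eps)$ are bounded in $W^{1,2}$. By a diagonal argument they converge a.e., in $\Omega$ and on $\partial\Omega$, for a countable dense family of $\Psi$. Thus at almost every point with $\ro>0$ either $\vu_\eps$ converges to a limit $\vu$, or $|\vu_\eps|\to\infty$. Fatou's lemma excludes the second case a.e.\ in $\Omega$ and a.e.\ on $\partial\Omega\cap\{\kappa>0\}$. It also gives the required integrability of $\ro|\vu|^2$.

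On $\{\ro>0\}$ define $\sqrt\ro\,\nabla\vu$ as the weak $L^2$ limit of $\sqrt{\ro_\eps}\,\nabla\vu_\eps$. In the chain rule for $\Psi(\ro_\eps,\vu_\eps)$, and in the continuity equation multiplied by $\Psi(\ro_\eps,\vu_\eps)$, each term is a weakly convergent gradient times a bounded, a.e.\ convergent factor. The condition $\Psi\vu\cdot\vn=0$ passes to the limit with the traces. So $(\ro,\vu)$ is admissible.

The kinetic energy is only bounded in $L^1$, so we renormalize as in \cite{LV}. Let $\beta(\vu)=g(|\vu|/K)\vu$, where $g\in C_c^\infty[0,\infty)$ equals $1$ near $0$ and $K\ge1$. The matrix $\beta'$ is symmetric and bounded, and $|\beta''|\le C/K$. If $\vphi$ is tangent, so is $\vphi_\eps=\beta'(\vu_\eps)\vphi$. Testing \eqref{reg} by $\vphi_\eps$ gives
\begin{multline*}
-\int_\Omega\ro_\eps\beta(\vu_\eps)\otimes\vu_\eps:\nabla\vphi+2a_{\ro_\eps}(\vu_\eps,\vphi_\eps)-\int_\Omega\ro_\eps^\gamma\sol\vphi_\eps-\int_\Omega\ro_\eps\vF\cdot\vphi_\eps\\
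=-\eps c\,a_{\ro_\eps}(\nabla\sigma_\eps,\vphi_\eps)-\eps\int_\Omega\nabla\sigma_\eps\cdot\vphi_\eps .
\end{multline*}
By \eqref{apriori} the right-hand side is $O(\sqrt\eps)$. On the left, the terms containing $\beta''$ are at most
$$\frac CK\int_\Omega\bigl(\ro_\eps|\nabla\vu_\eps|+\ro_\eps^\gamma\bigr)|\nabla\vu_\eps|\le\frac CK .$$
The other terms converge for fixed $K$, because $\sqrt{\ro_\eps}$ times a bounded continuous function of $\vu_\eps$ converges strongly, also on the dry set. We let $\eps\to0$ and then $K\to\infty$. Dominated convergence yields \eqref{weak}. Theorem~\ref{exist} is thereby reduced to Theorem~\ref{main}.

\section{Regularity}

From now on $\Omega$ is any smooth bounded domain and $U=(\ro,\vu)$ is any weak solution. Put
$$\cE=|\nabla\ro^{\gamma/2}|+\sqrt\ro\,|\nabla\vu|\in L^2(\Omega).$$

Fix a state $U_0=(\ro_0,\vu_0)\in\cO$ and $0<\eta\le\ro_0/10$. Choose smooth functions $\chi_0,\zeta_0$ with values in $[0,1]$ such that $\chi_0=0$ on $[0,1]$, $\chi_0=1$ on $[2,\infty)$, $\zeta_0=1$ on $[0,2]$ and $\zeta_0=0$ on $[3,\infty)$. Define
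\begin{gather*}
\widetilde U=(\tro,\tu)=U_0+\zeta_0\Bigl(\frac{|U-U_0|}\eta\Bigr)(U-U_0),\qquad \chi=\chi_0\Bigl(\frac{|U-U_0|}\eta\Bigr),\\
V=\Bigl(\frac{\widetilde U-U_0}\eta,\ \chi\Bigr),\qquad \cB=\{|U-U_0|\ge2\eta\}.
\end{gather*}
The bad set $\cB$ contains all dry points. Constants $C$ may depend on the solution, the data and $U_0$. Constants $C_*$ may also depend on $\eta$ and on the number $\theta$ introduced below.

By (b), $V\in W^{1,2}\cap L^\infty$ and $|\nabla V|\le C_*\cE$. Outside $\cB$ we have $\widetilde U=U$ and $\nabla\widetilde U=\nabla U$. On $\cB$ we have $\chi=1$ and $\nabla\chi=0$ a.e. Moreover $|V|\ge\min(1,|U-U_0|/\eta)$. Hence $U$ has the approximate limit $U_0$ at $x_0$ if and only if $|V|_{B_r(x_0)}\to0$ as $r\to0$.

By \eqref{chain}, the momentum equation can be written as
\begin{equation}\label{lame}
-\sol(2\ro_0\D(\tu))+\nabla p(\ro)=\sol G+\ro\vF-\ro\vu\cdot\nabla\vu,\qquad G=2\ro\D(\vu)-2\ro_0\D(\tu),
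\end{equation}
where
\begin{equation}\label{G}
|G|\le4\eta|\nabla\tu|\ \text{ outside }\cB,\qquad |G|\le C_*(1+\sqrt\ro)\cE\ \text{ on }\cB .
\end{equation}

\subsubsection*{Exclusion of dry spots}

\begin{prop}\label{P2}
If $U$ has the approximate limit $U_0\in\cO$ at $x_0\in\Omega$ and $\vu_0\ne0$, then $U$ is H\"older continuous with exponent $1/20$ near $x_0$.
\end{prop}

\begin{proof}
We require in addition $\eta\le|\vu_0|/10$. The constants $\theta\le1/8$, $\eta$ and $\delta\le1$ will be chosen small, in this order. Call a ball $B_r\subset\Omega$ \emph{good} if
$$r\le\delta^2,\qquad \|\cE\|_{L^2(B_r)}\le\delta,\qquad |V_{B_r}|\le\tfrac1{10}.$$
For concentric balls put
$$N(r)=r^{-1/2}\|\nabla\tu\|_{L^{4/3}(B_r)},\qquad A(r)=\bigl|V-V_{B_r}\bigr|_{B_r}.$$
In Steps 1--3 the ball $B_r$ is good. We place the origin at its centre and the $x_1$ axis along $\overline\vu=\tu_{B_r}$. Note that $|\overline\vu|\ge|\vu_0|/2$.

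\smallskip
\emph{Step 1. The bad set is small.} Outside $\cB$, condition (c) reads
$$|\overline\vu|\,\partial_1\ro=-\ro\sol\tu-(\tu-\overline\vu)\cdot\nabla\ro .$$
The Sobolev--Poincar\'e inequality gives $\|\tu-\overline\vu\|_{L^4(B_r)}\le Cr^{1/2}N(r)$. By H\"older's inequality,
\begin{equation}\label{d1}
\|\partial_1V\|_{L^{4/3}(B_r\setminus\cB)}\le C_*r^{1/2}N(r).
\end{equation}

By Poincar\'e's inequality and Fubini's theorem there is $s\in(r/4,r/2)$ such that the square $Q=(-s,s)^2$ satisfies
$$\int_{\partial Q}\bigl(r^{-1}|\chi-\chi_{B_r}|^2+r|\nabla\chi|^2\bigr)\le C_*\delta^2 .$$
For small $\delta$ this implies $\chi<\frac12$ on $\partial Q$. Thus $g=(2\chi-1)_+$ belongs to $W^{1,2}_0(Q)$. The usual proof of the anisotropic Sobolev inequality \cite{Tr} gives
$$\int_Qg^8\le\int\sup_{x_1}g^3\,dx_2\int\sup_{x_2}g^5\,dx_1\le15\,\|g\|_{L^8}^6\|\partial_1g\|_{L^{4/3}}\|\partial_2g\|_{L^2}.$$
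On $\cB$ we have $g=1$ and $\nabla g=0$. Hence \eqref{d1} yields
$$|\cB\cap Q|^{1/4}\le\|g\|_{L^8(Q)}^2\le C_*\delta\,r^{1/2}N(r).$$

The function $z=(\ro^{\gamma/2}-(\ro_0+2\eta)^{\gamma/2})_+$ vanishes outside $\cB$. So $z(1-\chi)=0$, and $z\in W^{1,2}_0(Q)$. Therefore
$$\|z\|_{L^4(Q)}\le C\|\nabla z\|_{L^{4/3}(Q)}\le C\delta|\cB\cap Q|^{1/4}.$$
Since $\ro^2\le C(1+z^4)$, we arrive at
\begin{equation}\label{bad}
\|(1+\sqrt\ro)\cE\|_{L^{4/3}(\cB\cap B_{r/4})}\le\delta\|1+\sqrt\ro\|_{L^4(\cB\cap Q)}\le C_*\delta^2r^{1/2}N(r).
\end{equation}

\smallskip
\emph{Step 2. Decay of $N$.} Let $B=B_{r/4}$. By \eqref{G} and \eqref{bad},
$$\|G\|_{L^{4/3}(B)}\le(4\eta+C_*\delta^2)r^{1/2}N(r).$$
Since $\ro$ lies in every $L^q$, we have $\|p(\ro)\|_{L^{4/3}(B)}\le Cr$. By \eqref{strip}, $\int_B\ro|\vu|^2\le Cr$, and so
$$\|\ro\vF-\ro\vu\cdot\nabla\vu\|_{L^1(B)}\le Cr^{1/2}.$$
Let $\vv$ be the convolution of the fundamental matrix of $-\sol(2\ro_0\D(\cdot))$ with
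$$\sol\bigl(1_B(G-p(\ro)\mathbb I)\bigr)+1_B(\ro\vF-\ro\vu\cdot\nabla\vu).$$
The gradient of this matrix is $O(1/|x|)$. The Calder\'on--Zygmund and Young inequalities give
$$r^{-1/2}\|\nabla\vv\|_{L^{4/3}(B)}\le C\bigl((\eta+C_*\delta^2)N(r)+r^{1/2}\bigr).$$
By \eqref{lame}, $\tu-\vv$ solves the homogeneous constant coefficient system in $B$. Its gradient is thus bounded in $B_{r/8}$ by $Cr^{-3/2}\|\nabla(\tu-\vv)\|_{L^{4/3}(B)}$. Consequently
$$N(\theta r)\le C\theta N(r)+C\theta^{-1/2}\bigl((\eta+C_*\delta^2)N(r)+r^{1/2}\bigr).$$
We fix $\theta$, then $\eta$, and then take $\delta$ so small that
\begin{equation}\label{decay}
N(\theta r)\le\tfrac12\theta^{1/4}N(r)+C_*r^{1/2}.
\end{equation}

\smallskip
\emph{Step 3. Oscillation on smaller balls.} By \eqref{d1} and \eqref{bad},
$$\|\partial_1V\|_{L^{4/3}(B_{r/4})}\le C_*r^{1/2}N(r).$$
Let $0<\ell\le r/8$ and $R=(-r/8,r/8)\times(-\ell,\ell)$. Let $\overline V(x_2)$ be the mean of $V$ over $|x_1|<r/8$. Then
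\begin{gather*}
|V-\overline V|_{B_\ell}\le\frac C\ell\int_R|\partial_1V|\le C_*\Bigl(\frac r\ell\Bigr)^{3/4}N(r),\\
\operatorname*{osc}_{(-\ell,\ell)}\overline V\le\frac Cr\int_R|\partial_2V|\le C_*\Bigl(\frac\ell r\Bigr)^{1/2}\delta .
\end{gather*}
Hence
\begin{equation}\label{osc}
A(\ell)\le C_*\Bigl(\frac r\ell\Bigr)^{3/4}N(r)+C_*\Bigl(\frac\ell r\Bigr)^{1/2}\delta .
\end{equation}

\smallskip
\emph{Step 4. Iteration.} There is $r_0>0$ such that for all centres near $x_0$ the ball $B_{r_0}$ is good and $|V_{B_{r_0}}|\le\frac1{20}$. Fix such a centre and put $r_j=\theta^jr_0$. Poincar\'e's and H\"older's inequalities give $N(r_0)+A(r_0)\le C_*\delta$.

Suppose that $B_{r_0},\dots,B_{r_k}$ are good. Then \eqref{decay} gives $N(r_j)\le C_*\delta\theta^{j/4}$ for $j\le k$. For $1\le j\le k$ apply \eqref{osc} with $\ell=r_j$ and $r=r_i$, where $i=\lfloor4j/5\rfloor$. We obtain
\begin{equation}\label{camp}
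A(r_j)\le C_*\delta\bigl(\theta^{\,i-3j/4}+\theta^{(j-i)/2}\bigr)\le C_*\delta\,\theta^{j/20}.
\end{equation}
The constants do not depend on $k$. Therefore
$$|V_{B_{r_{k+1}}}|\le\tfrac1{20}+\theta^{-2}\sum_{j\le k}A(r_j)\le\tfrac1{20}+C_*\delta\le\tfrac1{10}$$
if $\delta$ is small. So all the balls are good, and \eqref{camp} holds for all $j$.

By Campanato's criterion, $V\in C^{0,1/20}$ near $x_0$, and there $|V|\le\frac1{10}$. In particular $\chi<1$. So $\cB$ does not meet this neighbourhood, up to a null set, and $U=\widetilde U$ in it.
\end{proof}

Let $\cM$ be the set of points of $\Omega$ near which $U$ has a continuous representative with $\ro>0$ and $\vu\ne0$. It is open. By Proposition~\ref{P2} it contains all the points described in (i), and $U\in C^{0,\alpha}_{loc}\cap W^{1,2}_{loc}(\cM)$ with $\alpha=1/20$.

In $\cM$, equation \eqref{ME} is an elliptic system in divergence form with H\"older coefficients and data. Schauder theory gives $\vu\in C^{1,\alpha}_{loc}(\cM)$. Dividing by $\ro$ we get
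\begin{equation}\label{nondiv}
\Delta\vu+\nabla\sol\vu=\vu\cdot\nabla\vu+p'(\ro)\nabla\sigma-2\D(\vu)\nabla\sigma-\vF .
\end{equation}
The right-hand side is in $L^2_{loc}$, so $\vu\in W^{2,2}_{loc}(\cM)$. This proves (i).

\subsubsection*{Closed streamlines}

Let $X_t$ be the local flow of $\vu$ in $\cM$, and let $\cR$ be the set of its periodic points. By (c), $\frac d{dt}\log\ro(X_t)=-\sol\vu(X_t)$. Thus the flow preserves the finite measure $d\mu=\ro\,dx$.

\begin{prop}\label{P3}
The set $\cR$ is open and $|\cM\setminus\cR|=0$.
\end{prop}

\begin{proof}
Let $t^+(x)$ be the forward lifetime of the trajectory of $x$ in $\cM$. For $h\ge0$ and $L<\infty$, the invariance of $\mu$ gives
\begin{equation}\label{inv}
\int_\cM\int_0^{\min(L,t^+(x))}h(X_tx)\,dt\,d\mu(x)\le L\int_\cM h\,d\mu .
\end{equation}
Take $h=|\vu|+|\nabla\vu|$. The derivatives of $\log\ro$ and $\log|\vu|$ along the flow are bounded by $C|\nabla\vu|$. Hence, for almost every $x$ with $t^+(x)<\infty$,
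$$X_tx\to x_*\in\overline\Omega\setminus\cM,\qquad U(X_tx)\to U_0\in\cO,\quad\vu_0\ne0,\qquad\text{as }t\to t^+(x).$$

Suppose that $x_*\in\Omega$, and define $V$ using this $U_0$. The trajectory crosses every small circle $\partial B_s(x_*)$. At the crossing points $V$ is continuous, and its values tend to zero as $s\to0$. For almost every $s$ the oscillation of $V$ on the circle is at most $\int_{\partial B_s}|\nabla V|$. Integrating in $s$ we find
$$|V|_{B_r(x_*)}\le o(1)+C\|\nabla V\|_{L^2(B_r(x_*))}\to0 .$$
By Proposition~\ref{P2}, $x_*\in\cM$, a contradiction.

The points with $x_*\in\partial\Omega$ form a countable union of sets $E$ with the following properties: $t^+\le L$ on $E$, the set $E$ has positive distance from the wall, and along the trajectories from $E$ the state $U$ stays in a fixed compact subset of $\cO$. Let $\Psi\in C_c^\infty(\cO)$ equal $1$ on that subset. Let $d$ be smooth in $\overline\Omega$, positive in $\Omega$, and equal to the distance from $\partial\Omega$ near the wall. By (c), $h_0=\Psi(U)\vu\cdot\nabla d\in W^{1,2}_0(\Omega)$.

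For small $s$, each trajectory from $E$ crosses the layer $\{d<s\}$, and the time integral of $|h_0|1_{\{d<s\}}$ along it is at least $s$. By \eqref{inv} and Hardy's inequality,
$$\mu(E)\le\frac{CL}s\int_{\{d<s\}}|h_0|\le CL\int_{\{d<s\}}\frac{|h_0|}d\to0\qquad\text{as }s\to0 .$$

Thus almost every trajectory exists for all positive times, and in the same way for all negative times. By Poincar\'e's recurrence theorem almost every trajectory is recurrent. The successive intersections of a planar trajectory with a transversal segment are monotone along the segment. So a recurrent trajectory is periodic, and $|\cM\setminus\cR|=0$.

Finally, consider the return map of a periodic orbit to a transversal segment. It is increasing, has a fixed point, and preserves the flux of $\ro\vu$ through the segment. It is therefore the identity, and all nearby orbits are closed.
\end{proof}

\subsubsection*{Smoothness near a closed streamline}

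We now derive \eqref{Z} in $\cM$. A dot denotes the operator $\vu\cdot\nabla$. It can be applied to $L^2_{loc}$ functions in the sense of distributions, and the product rule with $C^1$ factors holds, because $\vu\in C^1$.

Differentiating $\dot\sigma=-\sol\vu$ gives $(\nabla\sigma)^{\textstyle\cdot}=-\nabla\sol\vu-\nabla\vu^T\nabla\sigma$. We also have $\Delta\vu=\nabla\sol\vu+\nabla^\perp\omega$ and $2\D(\vu)\nabla\sigma=2\nabla\vu^T\nabla\sigma+\omega\nabla^\perp\sigma$. So \eqref{nondiv} becomes
\begin{equation}\label{BDform}
\dot\vu+2(\nabla\sigma)^{\textstyle\cdot}+p'(\ro)\nabla\sigma-\nabla^\perp\omega-\omega\nabla^\perp\sigma=\vF .
\end{equation}
Put
$$y=\vu^\perp\cdot\nabla\sigma,\qquad a=\frac{\dot\vu\cdot\vu}{|\vu|^2},\qquad b=\frac{\dot\vu\cdot\vu^\perp}{|\vu|^2}.$$
Then
\begin{equation}\label{grad}
\nabla\sigma=\frac{y\,\vu^\perp-(\sol\vu)\vu}{|\vu|^2},\qquad \vu^\perp\cdot(\nabla\sigma)^{\textstyle\cdot}=\dot y-ay-b\sol\vu .
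\end{equation}
We multiply \eqref{BDform} by $\vu^\perp$ and use $\vu^\perp\cdot\nabla^\perp\omega=\dot\omega$ and $\vu^\perp\cdot\nabla^\perp\sigma=-\sol\vu$. This gives
$$(2y-\omega)^{\textstyle\cdot}+(p'(\ro)-2a)y=\vF\cdot\vu^\perp-b|\vu|^2+(2b-\omega)\sol\vu .$$
Since $a=(\log|\vu|)^{\textstyle\cdot}$, the function $Z=(2y-\omega)/|\vu|$ satisfies \eqref{Z} with
$$H=\frac1{|\vu|}\Bigl(\vF\cdot\vu^\perp-b|\vu|^2+(2b-\omega)\sol\vu+\bigl(a-\tfrac12p'(\ro)\bigr)\omega\Bigr).$$
As long as $\ro>0$ and $\vu\ne0$, this is a smooth function of $(\ro,\vu,\nabla\vu,\vF)$.

In flow-box coordinates, \eqref{Z} is an ordinary differential equation on almost every orbit. Let $T(x)$ be the period of $x\in\cR$, and put $J(t,x)=\frac12\int_0^tp'(\ro(X_{-s}x))\,ds$. This is positive for $t>0$. Integration over one period yields
\begin{equation}\label{formula}
Z(x)=\frac1{1-e^{-J(T(x),x)}}\int_0^{T(x)}e^{-J(t,x)}H(X_{-t}x)\,dt\qquad\text{for a.e. }x\in\cR .
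\end{equation}

Assume that $\ro\in C^{k,\alpha}_{loc}(\cR)$ and $\vu\in C^{k+1,\alpha}_{loc}(\cR)$. By (i) this is true for $k=0$. Then the flow is of class $C^{k+1}$, and by the implicit function theorem so is $T$. Also $H$ and $p'(\ro)$ are in $C^{k,\alpha}_{loc}$. Formula \eqref{formula} gives $Z\in C^{k,\alpha}_{loc}$, and \eqref{grad} gives $\nabla\sigma\in C^{k,\alpha}_{loc}$. By \eqref{nondiv}, $\vu\in C^{k+2,\alpha}_{loc}$. Induction on $k$ completes the proof of (ii).

\subsubsection*{Water at rest}

By (i) and (ii), almost every point of $\Omega\setminus\cR$ is either dry or belongs to $\cS=\{\ro>0,\ \vu=0\}$. Statement (iii) is thus a consequence of the last proposition.

\begin{prop}\label{P4}
Almost everywhere in $\cS$ we have $\nabla p(\ro)=\ro\vF$ and $\curl\vF=0$.
\end{prop}

\begin{proof}
Let $x_0\in\cS$ be a density point of $\cS$, a point of approximate continuity of $U$, and a Lebesgue point of $\cE^2$, $\nabla\ro^{\gamma/2}$ and $\nabla p(\ro)$. Almost every point of $\cS$ has these properties. We use the truncation with $U_0=(\ro(x_0),0)$ and a small $\eta$ chosen below. All balls are centred at $x_0$, and $r\to0$. Put
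$$[g]_{q,r}=\bigl((|g|^q)_{B_r}\bigr)^{1/q},\qquad n(r)=[\nabla\tu]_{4/3,r}.$$
The symbol $O(r^\infty)$ denotes a quantity which is $O(r^k)$ for every $k$.

\smallskip
\emph{Step 1. The bad set is negligible.} We have $[\cE]_{2,r}\le C$ and $V_{B_r}\to0$. The Sobolev--Poincar\'e inequality, summed over dyadic radii, gives $[V]_{q,r}=O(r)$ for every $q<\infty$. Since $|V|\ge1$ where $\chi>0$,
$$|\{\chi>0\}\cap B_r|=O(r^\infty).$$
By H\"older's inequality, the integrals of $((1+\sqrt\ro)\cE)^{4/3}$ and of any positive power of $\ro$ over $\cB\cap B_r$ are $O(r^\infty)$.

The same is true of the kinetic energy. Let $Q$ be the square circumscribed about $B_r$. Let $I$ be the set of those $x_1$ for which the vertical section of $Q$ meets $\cB$ in positive measure. On almost every such section $\chi$ attains the value $1$. Hence
$$|I|\le\int_Q\bigl(|\partial_2\chi|+r^{-1}\chi\bigr)=O(r^\infty).$$
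Now \eqref{strip}, and the same argument for $x_2$, give $\int_{\cB\cap B_r}\ro|\vu|^2=O(r^\infty)$.

\smallskip
\emph{Step 2. The vorticity equation.} On $\cS$ we have $\tu=0$, hence also $\nabla\tu=0$ a.e. The set $\cS$ fills all of $B_r$ except a fraction $o(1)$. Therefore
$$[\tu]_{4,r}\le Cr\,n(r),\qquad [\tu]_{4/3,r}\le o(1)\,r\,n(r).$$
Put $\mathbf g=(\ro-\tro)\vF-\ro\vu\cdot\nabla\vu$. From (c), \eqref{G}, Step 1 and $[\tu]_{4,r}=O(r)$ we obtain
\begin{equation}\label{small}
[\sol\tu]_{4/3,r}+[\mathbf g]_{1,r}\le C_*r\,n(r)+O(r^\infty),\qquad [G]_{4/3,r}\le4\eta\,n(r)+O(r^\infty).
\end{equation}
The curl of \eqref{lame} is
$$-\ro_0\Delta\widetilde\omega=\curl\sol G+\curl\mathbf g+\curl(\tro\vF),\qquad\widetilde\omega=\curl\tu .$$
By the choice of $x_0$, $[\curl(\tro\vF)-c_0]_{4/3,r}\to0$, where
$$c_0=(\ro\curl\vF+\nabla^\perp\ro\cdot\vF)(x_0).$$
We take Newtonian potentials of the three sources, with $G$, $\mathbf g$ and $\curl(\tro\vF)-c_0$ restricted to $B_r$ and the kernel rescaled to that ball. This splits $\widetilde\omega=h+w$ in $B_r$, with
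\begin{equation}\label{split}
-\ro_0\Delta h=c_0,\qquad [w]_{4/3,r}\le(C\eta+o(1))\,n(r)+o(r^2).
\end{equation}

\smallskip
\emph{Step 3. Decay.} Interior estimates give $\sup_{B_{r/2}}|h|\le C(n(r)+r^2)$. Since $\widetilde\omega$ vanishes outside a fraction $o(1)$ of the ball,
$$[\widetilde\omega]_{4/3,r/2}\le C[w]_{4/3,r}+o(1)\sup_{B_{r/2}}|h|\le(C\eta+o(1))\,n(r)+o(r^2).$$
The interior estimate for the div--curl system and \eqref{small} now yield
$$n(r/4)\le C\bigl([\widetilde\omega]_{4/3,r/2}+[\sol\tu]_{4/3,r/2}+r^{-1}[\tu]_{4/3,r/2}\bigr)\le(C\eta+o(1))\,n(r)+o(r^2).$$
Fix $\eta$ with $C\eta<1/32$. Iteration gives $n(r)=o(r^2)$. By \eqref{split}, $[h]_{4/3,r}=o(r^2)$, which forces $c_0=0$.

Finally, test \eqref{lame} with a bump function of integral one at scale $r$. By \eqref{small} the terms containing $\D(\tu)$, $G$ and $\mathbf g$ tend to zero. We conclude that $\nabla p(\ro)=\ro\vF$ at $x_0$. Thus $\nabla\ro$ is parallel to $\vF$ there, and $0=c_0=\ro_0\curl\vF(x_0)$.
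\end{proof}

This completes the proofs of Theorems~\ref{main} and~\ref{exist}.

\end{document}
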